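\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Hq}{\mathbb H}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Or}{\mathrm{O}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\A}{\mathcal A}
\newcommand{\F}{\mathcal F}
\newcommand{\g}{\mathfrak g}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\rr}{\mathfrak r}
\newcommand{\wt}{\widetilde}
\newcommand{\case}[1]{\par\smallskip\noindent\textsc{#1}.}

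\title{Real group orbits on flag ind-varieties\\ of classical ind-groups without alignment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a classical complex ind-group, $G^0$ any real form of $G$, and $P\subset G$ any self-normalizing parabolic subgroup, for instance a splitting one. No compatibility between $G^0$ and $P$ is assumed. We prove that $G$ has an exhaustion by finite-dimensional classical groups $G_n$ for which the intersection of a $G^0$-orbit on $G/P$ with $G_n/(P\cap G_n)$ lies in a single orbit of $G^0\cap G_{n+1}$. For $G=\SL(\infty,\C)$, the index $n$ has to exceed a bound depending on the orbit. Examples show that the shift from $n$ to $n+1$, this bound, and the hypothesis on $P$ are all needed. The known theorems on aligned pairs $(G^0,P)$, where there is no shift, follow from the same proof. For splitting $P$ in $\SL(\infty,\C)$, $\SO(\infty,\C)$ and $\Sp(\infty,\C)$, we also determine all pairs $(G^0,P)$ with finitely many orbits.
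\end{abstract}

\section{Introduction}

By Witt's cancellation theorem, two finite-dimensional nondegenerate Hermitian spaces which become isometric after adding a common orthogonal summand were isometric from the start. The same holds for Hermitian spaces equipped with flags, and then it is a statement about orbits: enlarging the space by a summand never merges two orbits of the unitary group on a flag variety. This paper determines what remains of this statement for a flag in an infinite-dimensional space, where there may be no summand to cancel.

The orbits of a real form on a finite-dimensional flag variety were analysed by Wolf \cite{W1}. Ignatyev, Penkov and Wolf \cite{IPW} took up the case of $G=\SL(\infty,\C)=\bigcup G_n$ and a splitting parabolic subgroup $P$. They showed that an orbit $\Omega$ of a real form $G^0$ which meets $X_n=G_n/(P\cap G_n)$ meets it in one orbit of $G_n^0=G^0\cap G_n$. Fresse and Penkov \cite[Theorem 1(a)]{FP1} proved this for splitting Borel subgroups of $\GL(\infty,\C)$, $\Or(\infty,\C)$ and $\Sp(\infty,\C)$. Open orbits in all classical types are studied in \cite{W2}. In these papers $G^0$ and $P$ are \emph{aligned}: one basis of the natural representation is adapted to both. This is a real restriction, since splitting Cartan subgroups need not be conjugate. For the related problem of $G$-orbits on $G/P_1\times G/P_2$, a finiteness criterion without a common Cartan subgroup is given in \cite{FP2}.

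Our aim is to remove the alignment. We allow all classical ind-groups, all their real forms, and all self-normalizing parabolic subgroups, splitting or not. The main result, Theorem~\ref{main}, provides an exhaustion such that
\[
\Omega\cap X_n=(G^0_{n+1}\cdot x)\cap X_n\qquad\text{for every $G^0$-orbit $\Omega$ and every $x\in\Omega\cap X_n$.}
\]
For $G=\SL(\infty,\C)$ one needs $n\geq n_\Omega$. The theorem also shows that $G^0_{n+1}$ can be replaced by $G_n^0$, up to a question of orientation, whenever the flag splits along the natural representation of $G_n$. This part contains \cite[Theorem 3.1]{IPW} and the assertion on $G^0$-orbits in \cite[Theorem 1(a)]{FP1}. The new ingredient for the general case is a uniform bound for the solutions of certain infinite linear systems, Lemma~\ref{uniform}.

One would like the statement of \cite{IPW} to hold without any change. This leads to three questions.
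\begin{enumerate}
\item Can the shift from $n$ to $n+1$ be avoided by a better choice of exhaustion?
\item Can the bound $n_\Omega$ be dropped?
\item Can $P$ be an arbitrary parabolic subgroup?
\end{enumerate}
In Section~\ref{sharp} we show that all three answers are negative.

The last two sections apply the theorem to splitting parabolic subgroups. We describe the open orbits of the real forms which preserve a Hermitian form. For all real forms of $\SL(\infty,\C)$, $\SO(\infty,\C)$ and $\Sp(\infty,\C)$, we decide when the number of orbits is finite. The answers differ from the aligned ones. For instance, $\SU(0,\infty)$ is transitive in the aligned case, but it can have infinitely many closed orbits and no open orbit on an ind-grassmannian. We do not give a general criterion for an orbit to be closed.

\section{Background}

We first collect the finite-dimensional facts that we need, and then fix notation for ind-groups and their homogeneous spaces.

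\subsection{Finite-dimensional case}

Orbits of real algebraic groups are semialgebraic, locally closed submanifolds. For flag varieties we use the following facts from \cite{W1}.

\begin{theorem}\label{wolf}
Let $\sigma$ be the conjugation of a connected complex semisimple group over a real form. The real form has finitely many orbits on each flag variety, and only one if it is compact. Every parabolic subgroup contains a $\sigma$-stable maximal torus.
\end{theorem}

For subspaces $U,M'\subset M$ and $W,N'\subset N$ of arbitrary vector spaces, one has
\begin{equation}\label{trace}
(U\otimes N+M\otimes W)\cap(M'\otimes N')=(U\cap M')\otimes N'+M'\otimes(W\cap N'),
\end{equation}
because $M'/(U\cap M')\otimes N'/(W\cap N')$ embeds in $M/U\otimes N/W$.

\begin{lemma}\label{distr}
Let $M,N$ be finite dimensional, and let $U_i\subset M$, $W_i\subset N$, $i\in J$, be finitely many subspaces. Suppose that the $U_i$ lie in a union of two chains, and so do the $W_i$. Then
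\[
\sum_{i\in J}U_i\otimes W_i=\bigcap_{b\subset J}\Big(\sum_{i\in b}U_i\otimes N+\sum_{i\in J\setminus b}M\otimes W_i\Big).
\]
\end{lemma}

\begin{proof}
The inclusion $\subset$ is clear. Two flags have a common compatible basis, so there are bases of $M$ and $N$ compatible with all $U_i$ and all $W_i$. Both sides are spanned by products $v\otimes w$ of basis vectors. If such a product is not in the left side, then it is not in the term with $b=\{i\mid v\notin U_i\}$.
\end{proof}

The next lemma is a case of the cancellation theorem of Quebbemann, Scharlau and Schulte \cite{QSS}. We recall its proof.

\begin{lemma}\label{witt}
Let $B$ be a finite-dimensional unital real algebra with an involution $*$, and let $f=f^*$ be an idempotent. Suppose $u^*u=c+(1-f)$ with $u\in B$ invertible and $c\in fBf$. Then $c=v^*v$ for an invertible element $v$ of the algebra $fBf$.
\end{lemma}

\begin{proof}
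Suppose $v$ solves the problem modulo the radical. Then $(v^*)^{-1}cv^{-1}$ is self-adjoint and unipotent in $fBf$. It has a self-adjoint square root $s$, and $c=(sv)^*(sv)$. So we may assume that $B$ is semisimple, and then that it is simple or a product of two algebras interchanged by $*$. In the latter case write $c=(c_1,c_2)$, $f=(f_1,f_2)$ and take $v=(c_1,f_2)$.

In the former case $B=\mathrm{End}_D(M)$ for a division algebra $D$, and $*$ is the adjoint for a nondegenerate Hermitian or skew-Hermitian form $\langle\cdot,\cdot\rangle$ with respect to an involution of $D$. The forms $\langle\cdot,u^*u\,\cdot\rangle$ and $\langle\cdot,\cdot\rangle$ are isometric. They agree on $(1-f)M$, whose orthogonal complement is $fM$ for both. By Witt's theorem their restrictions to $fM$ are isometric, which is the claim.
\end{proof}

\subsection{Classical ind-groups and their real forms}

Let $V$ and $V_*$ be complex vector spaces of countably infinite dimension with a nondegenerate pairing. We regard $\A=V\otimes V_*$ as an associative algebra of operators on $V$. The group $\GL(\infty,\C)$ consists of the invertible operators in $1+\A$. The annihilator of a subspace $F$ of $V$ or $V_*$ in the other space is denoted by $F^\circ$.

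Suppose that $V_*$ is identified with $V$ by a symmetric or skew-symmetric form $\beta$. Write $a^*$ for the $\beta$-adjoint of $a$, so that $(v\otimes w)^*=\pm w\otimes v$. The equation $g^*g=1$ defines $\Or(\infty,\C)$ or $\Sp(\infty,\C)$, with Lie algebra $\Lambda^2V$ or $S^2V$. Throughout, $\wt G$ is one of $\GL(\infty,\C)$, $\Or(\infty,\C)$, $\Sp(\infty,\C)$, and $G$ is either $\wt G$ or its subgroup of elements of determinant~$1$.

The real forms $G^0\subset G$ and $\wt G^0\subset\wt G$ are the full groups of fixed points of a conjugation $\sigma$ of one of two kinds.
\begin{itemize}
\item[(R)] There is an antilinear operator $\tau$ on $V$ with $\tau^2=\pm1$ such that $a\mapsto\bar a=\tau a\tau^{-1}$ preserves $\A$. If $\beta$ is present, $\beta(\tau u,\tau v)=\overline{\beta(u,v)}$. Here $\sigma(g)=\bar g$.
\item[(U)] $\wt G=\GL(\infty,\C)$, and there is a Hermitian form $\omega$ with $V_*=\{\omega(\cdot,v)\mid v\in V\}$. Here $a^*$ is the $\omega$-adjoint and $\sigma(g)=(g^*)^{-1}$.
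\end{itemize}
In determinant $1$ this gives
\[
\SL(\infty,\R),\ \SL(\infty,\Hq),\ \SU(p,\infty),\ \SO(p,\infty),\ \SO^*(\infty),\ \Sp(\infty,\R),\ \Sp(p,\infty),\qquad 0\leq p\leq\infty.
\]
By Baranov's classification these are all real forms up to isomorphism, see \cite{B} and \cite[Section 1]{DPW}. Those with $p<\infty$ have \emph{finite real rank} $p$. If $\beta$ is present, the operations $a\mapsto\bar a$ and $a\mapsto a^*$ commute, and we let $\omega(u,v)$ be a Hermitian multiple of $\beta(u,\tau v)$. In finite real rank we normalize $\omega$ to have finite negative index.

An idempotent $\pi\in\A$ is \emph{admissible} if it is fixed by those of the operations $a\mapsto\bar a$, $a\mapsto a^*$ which are defined. We then also call $\pi V$ admissible. By the Gram--Schmidt process, every finite subset of $\A$ lies in $\pi\A\pi$ for some admissible $\pi$. An \emph{admissible exhaustion} is a sequence of admissible idempotents $\pi_n$ such that the algebras $\A_n=\pi_n\A\pi_n$ increase and exhaust $\A$. Put
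\[
V_n=\pi_nV,\qquad V_{*n}=V_*\pi_n,\qquad G_n=G\cap(1+\A_n),
\]
and define $G_n^0$, $\wt G_n$, $\wt G_n^0$ in the same way. Note that $\A_n=V_n\otimes V_{*n}$. We view $\GL(V_n)$ as a subgroup of $1+\A_n$.

\subsection{Parabolic subgroups and flag ind-varieties}

A \emph{generalized flag} \cite{DP} is a chain $\F$ of subspaces in which every member belongs to a pair $F'\subset F''$ of consecutive members, and every nonzero vector lies in $F''\setminus F'$ for such a pair. Its stabilizer in $\A$ is $\sum F''\otimes(F')^\circ$, the sum being over these pairs. To see this, write an operator as $\sum v_i\otimes\phi_i$, where the $v_i$ form a basis of its image compatible with $\F$.

Dan-Cohen and Penkov \cite{DCP} classified the parabolic subgroups, see also \cite[Section 2]{DPW}. A self-normalizing parabolic subgroup $P\subset G$ is the joint stabilizer of a \emph{taut couple} of generalized flags $\F$ in $V$ and $\F_*$ in $V_*$, where $\F_*=\F$ if $\beta$ is present. (For $\Or(\infty,\C)$ we take this as the definition.) The other parabolic subgroups arise from these by imposing conditions on the determinants of infinite-dimensional blocks. We need only one property of taut couples, which follows from \cite[Proposition 3.2]{DCP}: both
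\[
\mathcal C=\F\cup\{F^\circ\mid F\in\F_*\}\quad\text{and}\quad\mathcal C_*=\F_*\cup\{F^\circ\mid F\in\F\}
\]
are chains. Let $\p$ be the joint stabilizer of $\F$ and $\F_*$ in $\A$. It is an associative algebra, $P=G\cap(1+\p)$, and $\p^*=\p$ if $\beta$ is present.

Call a subspace of $\A$ a \emph{staircase} if it has the form $\sum_{i\in I}U_i\otimes W_i$, where the $U_i$ belong to one chain and the $W_i$ belong to one chain. The stabilizers of $\F$ and of $\F_*$ are staircases for the chains $\mathcal C$, $\mathcal C_*$. Hence so is their intersection $\p$. Indeed, any element involves only finitely many members of the chains, and we can choose bases compatible with these.

Fix an admissible exhaustion, and put $P_n=P\cap G_n$, $X=G/P$ and $X_n=G_n/P_n$. We give $X=\bigcup X_n$ the direct limit of the manifold topologies, which does not depend on the exhaustion. We also regard $X$ as a subset of $\wt G/(\wt G\cap(1+\p))$, on which $\wt G$ acts.

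The subgroup $P$ is \emph{splitting} if it arises as follows \cite{DP}. Let $E$ be a basis of $V$ whose dual system spans $V_*$, and let $\lambda$ be a map from $E$ onto a linearly ordered set $A$ of \emph{labels}. Then $\F$ consists of the spaces
\[
F'_\alpha=\langle e\in E\mid\lambda(e)\prec\alpha\rangle,\qquad F''_\alpha=\langle e\in E\mid\lambda(e)\preceq\alpha\rangle,
\]
and $\F_*$ consists of their annihilators. If $\beta$ is present, one requires that $\beta$ pair each $e\in E$ nontrivially with exactly one $e'\in E$, with $e'=e$ at most once, and that $\lambda(e')=-\lambda(e)$ for an order-reversing involution of $A$. In the splitting case $X=G\cdot\F$ is an ind-variety of generalized flags. We assume no relation between $E$ and $\sigma$, so the $X_n$ need not be projective.

\section{Intersections of $G^0$-orbits with an exhaustion}

In this section $P$ is any self-normalizing parabolic subgroup of $G$, and an admissible exhaustion is fixed.

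\begin{theorem}\label{main}
\textup{i)} For every $n$ there is $m\geq n$ such that, for every $G^0$-orbit $\Omega$ on $X$, the set $\Omega\cap X_n$ lies in a single $G_m^0$-orbit. For $G=\SL(\infty,\C)$ this is asserted when $n\geq n_\Omega$, where $n_\Omega$ is an integer depending on $\Omega$. After passing to a subsequence of the exhaustion, one can take $m=n+1$.

\textup{ii)} If $\pi_n\in\p$, then every nonempty intersection $\Omega\cap X_n$ is a single $G_n^0$-orbit, unless $\dim V_n$ is even and $G^0$ is $\SL(\infty,\R)$ or $\SO(p,\infty)$. In those cases it consists of at most two $G_n^0$-orbits.
\end{theorem}

\begin{remark}
The condition $\pi_n\in\p$ says that the flags split along $V=V_n\oplus\ker\pi_n$. It holds in the settings of \cite{IPW,FP1}. More generally, it holds whenever $X_n$ is projective and $\dim V_n\geq2$, unless $\beta$ is symmetric and $\dim V_n$ is odd. Indeed, a maximal torus of $P_n$ then contains an element $t$ without eigenvalue $1$ on $V_n$, and $\pi_n$ is a polynomial in $t-1$ without constant term. Two orbits can occur in (ii): the two half-planes in $\C\mathbb P^1\subset\C\mathbb P^2$ lie in one $\SL(3,\R)$-orbit.
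\end{remark}

The proof replaces conjugacy by a linear problem. Put $\q=\bar\p$ in case (R) and $\q=\p^*$ in case (U). This is again an algebra and a staircase. For points $x=gP$ and $y=g'P$ of $X$, set
\[
H(x,y)=g'(1+\p)g^{-1}\ \cap\ \sigma(g')(1+\q)\sigma(g)^{-1}.
\]
This is an affine subspace of $1+\A$, possibly empty, and it does not depend on the choice of $g,g'$. The following properties are immediate:
\begin{itemize}
\item $1\in H(x,x)$ and $H(y,z)H(x,y)\subset H(x,z)$;
\item $\overline{H(x,y)}=H(x,y)$ and $H(x,y)^*=H(y,x)$, whenever these operations are defined;
\item an element $k\in\wt G^0$ maps $x$ to $y$ if and only if $k\in H(x,y)$.
\end{itemize}
We first find an element of $H(x,y)$ of bounded size. It need not be invertible, and we correct it afterwards.

\begin{lemma}\label{uniform}
Let $\p,\q$ be any two staircases. For every $n$ there is $m\geq n$ such that
\[
(\p'+\q')\cap\A_n\subset(\p'\cap\A_m)+(\q'\cap\A_m)
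\]
whenever $\p'=g_1\p g_2$ and $\q'=g_3\q g_4$ with $g_1,\dots,g_4\in\GL(V_n)$.
\end{lemma}

\begin{proof}
Write $\p=\sum_{i\in I_1}U_i\otimes W_i$ and $\q=\sum_{i\in I_2}U_i\otimes W_i$, and let $I=I_1\sqcup I_2$. Put $U_i'=g_1U_i$, $W_i'=W_ig_2$ for $i\in I_1$, and $U_i'=g_3U_i$, $W_i'=W_ig_4$ for $i\in I_2$. We claim that for each subset $a\subset I$ there are a finite set $J_a\subset I$ and an integer $m_a\geq n$, independent of the $g_j$, such that
\begin{equation}\label{local}
V_n\cap\sum_{i\in a}U_i'\subset\sum_{i\in J_a\cap a}(U_i'\cap V_{m_a}),\qquad
V_{*n}\cap\sum_{i\notin a}W_i'\subset\sum_{i\in J_a\setminus a}(W_i'\cap V_{*m_a}).
\end{equation}
Let $S$ be the space of pairs $(u,u')$ with $u\in\sum_{i\in a\cap I_1}U_i$, $u'\in\sum_{i\in a\cap I_2}U_i$ and $u+u'\in V_n$. Since
\[
g_1u+g_3u'=g_1\pi_nu+g_3\pi_nu'+(1-\pi_n)(u+u'),
\]
the space $V_n\cap\sum_{i\in a}U'_i$ consists of the vectors $g_1u+g_3u'$ with $(u,u')\in S$, and such a vector depends only on $(\pi_nu,\pi_nu')$. So $S$ may be replaced by a fixed finite-dimensional subspace having the same image in $V_n\oplus V_n$. This subspace involves only finitely many vectors of finitely many $U_i$. The first inclusion in \eqref{local} follows, and the second is proved in the same way.

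The set $2^I$ of subsets of $I$ is compact in the product topology. It is covered by the open sets $\{b\mid b\cap J_a=a\cap J_a\}$. Choose a finite subcover, let $J$ be the union of the corresponding sets $J_a$, and let $m$ be the largest of the corresponding $m_a$.

Let $z\in(\p'+\q')\cap\A_n$ and $b\subset J$. Pick $a$ from the subcover with $b\cap J_a=a\cap J_a$. Clearly $z\in\sum_{i\in a}U_i'\otimes V_*+\sum_{i\notin a}V\otimes W_i'$. By \eqref{trace} and \eqref{local},
\[
z\in\sum_{i\in b}(U_i'\cap V_m)\otimes V_{*m}+\sum_{i\in J\setminus b}V_m\otimes(W_i'\cap V_{*m}).
\]
As $b$ is arbitrary, Lemma~\ref{distr} gives $z\in\sum_{i\in J}(U_i'\cap V_m)\otimes(W_i'\cap V_{*m})$.
\end{proof}

The correction uses Fitting's decomposition, the Krull--Schmidt theorem and polynomial square roots. The last device is also used for flags in \cite[Lemma 1]{FP1}.

\begin{proposition}\label{correct}
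Let $x,y\in X$ be $\wt G^0$-conjugate. If both $H(x,y)$ and $H(y,x)$ meet $1+\A_m$, then $x$ and $y$ are $\wt G_m^0$-conjugate.
\end{proposition}

\begin{proof}
Let $H^0(x,y)$ be the set of $h\in H(x,y)$ with $\bar h=h$ in case (R), and all of $H(x,y)$ in case (U). Then $H^0(x,x)=1+\rr$ for a real subalgebra $\rr\subset\A$, which is $*$-stable if $*$ is defined. Choose $k\in\wt G^0$ with $kx=y$, so that $H^0(x,y)=k(1+\rr)$. Choose $h\in H^0(x,y)$ and $h'\in H^0(y,x)$ in $1+\A_m$. In case (R) this is done by averaging an element with its conjugate.

\case{Step 1: an invertible element}
Take a real polynomial $t^N\nu(t)$, with $N\geq1$ and $\nu(0)\neq0=\nu(1)$, which annihilates $h'h$ and $hh'$. Take a real polynomial $\rho$ with $t\rho(t)\equiv0\pmod{t^N}$ and $t\rho(t)\equiv1\pmod\nu$. Since $\rho(1)=1$, the operator $h''=\rho(h'h)h'$ lies in $H^0(y,x)$. We have
\[
h''h=1-e,\qquad hh''=1-e'
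\]
for idempotents $e,e'\in\A_m$, and $h$ maps $(1-e)V$ bijectively onto $(1-e')V$.

Let $B$ be the finite-dimensional unital real algebra generated by the elements $u=k^{-1}h$ and $u'=h''k$ of $1+\rr$. Put $\epsilon=k^{-1}e'k$. Then $u'u=1-e$ and $uu'=1-\epsilon$, so the right $B$-modules $(1-e)B$ and $(1-\epsilon)B$ are isomorphic. By the Krull--Schmidt theorem, $eB\cong\epsilon B$. Hence some $w\in\epsilon Be\subset\rr$ maps $eV$ bijectively onto $\epsilon V$. The operator
\[
h_1=h(1-e)+kw
\]
is invertible and lies in $k(1+\rr)$. It also lies in $1+\A_m$, because $kw=e'kwe\in\A_m$. If $*$ is not defined, then $h_1\in\wt G^0_m$ and we are done.

\case{Step 2: an isometry}
Put $c=h_1^*h_1\in1+(\rr\cap\A_m)$. Let $f$ be the spectral projector of $c$ for the eigenvalues other than $1$. Let $s$ be the unipotent square root of $1+(c-1)(1-f)$. Both $f$ and $s-1$ are real polynomials in $c-1$ without constant term, so they are self-adjoint elements of $\rr\cap\A_m$. For $u_1=k^{-1}h_1s^{-1}\in1+\rr$ we get
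\[
u_1^*u_1=s^{-1}cs^{-1}=cf+(1-f).
\]
Apply Lemma~\ref{witt} to the unital real algebra generated by $u_1$, $u_1^*$ and $f$. It gives $v\in f\rr f\subset\A_m$, invertible on $fV$, with $v^*v=cf$. Then $h_2=h_1s^{-1}(v+1-f)^{-1}$ lies in $H^0(x,y)\cap(1+\A_m)$ and satisfies $h_2^*h_2=1$. Thus $h_2\in\wt G_m^0$.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{main}}]
Let $x=gP$ and $y=g'P$, with $g,g'\in G_n$, lie in one $G^0$-orbit. Then $H(x,y)$ and $H(y,x)$ are nonempty.

ii) The idempotent $\pi_n$ lies in $\p\cap\q$ and commutes with $G_n$. So the map $h\mapsto\pi_nh\pi_n+1-\pi_n$ preserves $H(x,y)$ and $H(y,x)$. By Proposition~\ref{correct}, $x$ and $y$ are $\wt G_n^0$-conjugate. The elements of $\wt G_n^0$ which are scalar on $V_n$ act trivially on $X_n$. Together with $G_n^0$ they generate $\wt G_n^0$, except in the listed cases, where they generate a subgroup of index two.

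i) Put $\p'=g'\p g^{-1}$ and $\q'=\sigma(g')\q\sigma(g)^{-1}$. As $H(x,y)$ is nonempty, the element $\sigma(g'g^{-1})-g'g^{-1}$ of $\A_n$ lies in $\p'+\q'$. By Lemma~\ref{uniform} it equals $z_1+z_2$ with $z_1\in\p'\cap\A_m$ and $z_2\in\q'\cap\A_m$, where $m$ depends only on $n$. Then $g'g^{-1}+z_1$ lies in $H(x,y)\cap(1+\A_m)$. The same applies to $H(y,x)$. By Proposition~\ref{correct}, $y=kx$ for some $k\in\wt G^0_m$. This proves (i) when $G^0=\wt G^0$, which includes $\SO^*(\infty)$.

It remains to correct the determinant. Let $\Delta_l(x)$ be the group of determinants of the elements of $\wt G_l^0$ fixing $x$, and let $\Delta(x)=\bigcup_l\Delta_l(x)$. Since $x$ and $y$ are $G^0$-conjugate, $\det k\in\Delta(x)$. Hence they are $G_m^0$-conjugate as soon as $\Delta_m(x)=\Delta(x)$.

\case{Case $G=\SL(\infty,\C)$}
Fix one point $x\in\Omega$. It suffices to show that the sequence $\Delta_l(x)$ stabilizes, for then we choose $n_\Omega$ with $x\in X_{n_\Omega}$ and $\Delta_{n_\Omega}(x)=\Delta(x)$. In case (R), each $\Delta_l(x)$ is a subgroup of $\R^\times$ with finitely many components, and there are only four such subgroups.

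In case (U), suppose that $k_0\in\wt G_l^0$ fixes $x=gP$ and $\det k_0\neq1$. The spectral projector $e$ of $k_0$ for the eigenvalues other than $1$ is nonzero and self-adjoint, and it lies in $g\p g^{-1}\cap\A_l$. The unitary operators $1+(z-1)e$, $|z|=1$, fix $x$. So $\Delta_l(x)$ is already the whole unit circle.

\case{Case $G^0=\SO(p,\infty)$, $0\leq p\leq\infty$}
We show that, after enlarging $m$, one has $\Delta_m(x)=\Delta(x)$ for all $x=gP\in X_n$. Here $\mathcal C_*=\mathcal C$. Let $Z$ be the sum of all $U\in\mathcal C$ with $U\otimes U\subset\p$. Then
\[
Z\otimes Z\subset\p\subset Z\otimes V+V\otimes Z.
\]
Put $Z_x=gZ\cap\tau gZ$. If $\beta$ is nonzero on $Z_x\cap V_m$, then this space contains a real nonisotropic vector. The reflection in that vector fixes $x$, so $-1\in\Delta_m(x)$.

Conversely, let $k_0\in\wt G^0$ fix $x$ and have determinant $-1$. Its generalized $(-1)$-eigenspace $L$ is $\tau$-stable, nondegenerate and of odd dimension. The orthogonal projector onto $L$ lies in $g\p g^{-1}$. By \eqref{trace} it lies in $Y\otimes L+L\otimes Y$, where $Y=gZ\cap L$. Hence the orthogonal complement $K$ of $Y$ in $L$ is isotropic. The rank of $\beta$ on the sum $K+\tau K$ of two isotropic spaces is even. So its rank on the orthogonal complement $Y\cap\tau Y$ of this sum in $L$ is odd. In particular, $\beta$ is nonzero on $Z_x$.

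Thus we need $m$ such that, for all $x\in X_n$, the form $\beta$ is nonzero on $Z_x\cap V_m$ whenever it is nonzero on $Z_x$. All these spaces $Z_x$ lie between
\[
Z_1=Z\cap\tau Z\cap\ker\pi_n\quad\text{and}\quad Z_2=(Z+V_n)\cap(\tau Z+V_n),
\]
and $\dim Z_2/Z_1<\infty$. If $\beta$ is nonzero on $Z_1$, choose $m$ so that it is nonzero on $Z_1\cap V_m$. Otherwise $Z_0=Z_1\cap Z_2^\circ$ has finite codimension in $Z_2$. Choose $m$ with $Z_2=Z_0+(Z_2\cap V_m)$. Then $Z_x=Z_0+(Z_x\cap V_m)$ and $Z_0$ is orthogonal to $Z_x$, so this $m$ works.
\end{proof}

The theorem extends the ind-manifold structure of \cite[Corollary 3.2]{IPW} to the present setting.

\begin{corollary}\label{manifold}
Let $\Omega=G^0x$ be an orbit on $X$.

\textup{i)} Each set $\Omega\cap X_n$ is semialgebraic and locally closed in $X_n$.

\textup{ii)} The exhaustion of $\Omega$ by these sets is equivalent to its exhaustion by the real manifolds $G_n^0x$: each term of either one lies in a term of the other.

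\textup{iii)} If $G^0$ has real rank $0$, then $\Omega$ is closed.
\end{corollary}

\begin{proof}
For large $n$ we have $G_n^0x\subset\Omega\cap X_n=G_m^0x\cap X_n$. In real rank $0$ the group $G_m^0$ is compact.
\end{proof}

\section{Sharpness of the main theorem}\label{sharp}

We now answer the three questions of the introduction. In the first two examples $V$ has a standard basis, $\tau$ fixes it, and $V_*$ is the span of the dual system. We let $\tau$ act on $V_*$ by conjugating coefficients, and call $\tau$-fixed elements real.

\begin{proposition}\label{shift}
For $G^0=\SL(\infty,\R)$ there are an ind-grassmannian $X$ and a point $F\in X$ with the following property. For every admissible exhaustion and all large $n$, the orbit $G_n^0F$ is not open in $G^0F\cap X_n$. In particular, this intersection is not a single $G_n^0$-orbit.
\end{proposition}

\begin{proof}
Let $R$ have the basis $r_0,r_1,\dots$, let $R_*$ be the span of the dual system, and put $Tr_j=r_j-r_{j+1}$. The operator $T$ is injective, its image is a hyperplane, and $\psi\mapsto\psi T$ is a bijection of $R_*$. Set
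\[
V=R\oplus R\oplus\C e,\qquad F=\{(u,iTu)\mid u\in R\}\oplus\C e.
\]
The vectors $(r_j,iTr_j)$, $(0,r_j)$ and $e$ form a basis whose dual system spans $V_*$. So the stabilizer $P$ of $F$ is splitting. We have $\p=F\otimes V_*+V\otimes F^\circ$ and $F^\circ=\{(-i\psi T,\psi,0)\mid\psi\in R_*\}$. It follows that
\[
F\cap\tau F=\C e,\qquad \dim V/(F+\tau F)=1,\qquad F^\circ\oplus\tau F^\circ=(\C e)^\circ.
\]

Let $n$ be so large that $e\in V_n\not\subset F+\tau F$. Put
\[
U=(F\cap V_n)+\tau(F\cap V_n),\qquad W=(F^\circ\cap V_{*n})+\tau(F^\circ\cap V_{*n}).
\]
These spaces lie in $(F+\tau F)\cap V_n$ and $(\C e)^\circ\cap V_{*n}$ respectively, and both of the latter have dimension $\dim V_n-1$. But $\dim U$ is odd and $\dim W$ is even. So one of the two inclusions is strict. Fix a real $\phi_0\in V_{*n}$ with $\phi_0(e)=1$. We choose real elements $v\in V_n\setminus U$ and $\phi\in V_{*n}\setminus W$ as follows, and put $g_s=1+is\,v\otimes\phi$ for small real $s$.

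If the first inclusion is strict, take $v\in F+\tau F$ and $\phi=\phi_0$. Write $iv=w+f$ with $w$ real and $f\in F$. By adding multiples of $e$, we can arrange that $\phi$ vanishes on $v$, $w$ and $f$. Then $g_s=(1+sw\otimes\phi)(1+sf\otimes\phi)$, so $g_sF=(1+sw\otimes\phi)F$.

If the second inclusion is strict, take $\phi\in(\C e)^\circ$ and $v\notin F+\tau F$. Write $i\phi=\psi+\eta$ with $\psi$ real and $\eta\in F^\circ$. Then $g_sF=(1+sv\otimes\psi)F$.

The operators $1+z\,e\otimes\phi_0$, $z\neq-1$, fix $F$ and can be used to correct determinants. So in both cases $g_sF\in G^0F\cap X_n$. Suppose that $g_sF\in G_n^0F$ for all small $s$. Differentiating, we find that $iv\otimes\phi$ is the sum of a real operator and an element of $\p\cap\A_n$. Subtracting the conjugate and using \eqref{trace}, we get $v\otimes\phi\in U\otimes V_{*n}+V_n\otimes W$. This contradicts $v\notin U$, $\phi\notin W$.
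\end{proof}

\begin{proposition}\label{nonuniform}
For $G^0=\SL(\infty,\R)$ there is a splitting Borel subgroup with the following property. For every admissible exhaustion, all large $n$ and all $m\geq n$, the set $X_n$ contains two points which are $G^0$-conjugate but not $G_m^0$-conjugate.
\end{proposition}

\begin{proof}
Let $R$ have the basis $r_j$, $j\in\mathbb Z$, and let $V=R\oplus R$. For real $t$ define an injective operator $T=T_t$ on $R$ by
\[
Tr_j=r_{j+1}-r_j\ \ (j<0),\qquad Tr_0=r_1-(1-t)r_0,\qquad Tr_j=r_{j+1}-2r_j+r_{j-1}\ \ (j>0).
\]
The linear functional $\psi$ on $R$ with $\psi(r_j)=1-t\max(j,0)$ satisfies $\psi T=0$. Put $f_j=(r_j,iTr_j)$ and $h_j=(0,r_j)$. Let $\F_t$ be the maximal generalized flag given by the order
\[
\dots\prec f_j\prec f_{j+1}\prec\dots\prec h_{j+1}\prec h_j\prec\dots,
\]
and let $X=G\cdot\F_0$. Take $n$ so large that $\A_n$ contains $h_0\otimes(r_0^*,0)$ and an element of $\p$ of nonzero trace. Then $X_n$ is stable under $\GL(V_n)$ and contains every $\F_t=(1+it\,h_0\otimes(r_0^*,0))\F_0$.

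Let $t=1/l$ for a positive integer $l$. We claim that a real element $g\in\wt G$ which fixes $\F_t$ and $h_l$ has determinant $1$. It preserves $F=\langle f_j\mid j\in\mathbb Z\rangle$ and $\tau F$. Let $b$ and $c$ be the operators it induces on $\tau F\cong R$ and $V/F\cong R$, with the bases $\tau f_j$ and $h_j$. Then $\det g=\overline{\det b}\,\det c$. The operator $b$ preserves the spaces $\langle r_i\mid i\leq j\rangle$. The operator $c$ preserves the spaces $\langle r_i\mid i\geq j\rangle$ and fixes almost all $r_j$. The natural map $\tau F\to V/F$ is $-2iT$, so $cT=Tb$.

This equation shows, by ascending induction on $j$, that $cr_j\in\langle r_i\mid i\leq j\rangle$. Thus $c$ is diagonal. The functional $\psi(c-1)$ vanishes on $TR$ and on $r_j$ for $j\ll0$, so it is zero. As $\psi(r_j)\neq0$ for $j\neq l$, and $cr_l=r_l$, we get $c=1$. Then $b=1$, and the claim follows.

On the other hand, $T$ maps $\langle r_0,\dots,r_{l-1}\rangle$ onto $\langle r_0,\dots,r_l\rangle\cap\ker\psi$, by a dimension count. So $r_l=Tu$ for a real $u\in\langle r_0,\dots,r_{l-1}\rangle$. The real operators $b=1+u\otimes r_l^*T$ and $c=1+r_l\otimes r_l^*$ have the triangularity properties above and satisfy $cT=Tb$. Hence $b\oplus c$ fixes $\F_t$, and its determinant is $4$.

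Choose a real $g_0\in\GL(V_n)$ of determinant $4$. The points $\F_{1/l}$ and $g_0\F_{1/l}$ of $X_n$ are $G^0$-conjugate. Given $m\geq n$, the group $\GL(V_m)$ fixes $h_l$ for all large $l$. By the claim, the two points are then not $G_m^0$-conjugate.
\end{proof}

\begin{example}
Theorem~\ref{main}(i) fails for general parabolic subgroups, even for one orbit at a time. Let $G^0=\GL(\infty,\R)$ and
\[
V=L_0\oplus L_1\oplus\tau L_1\oplus L_2\oplus\tau L_2\oplus\cdots,\qquad\tau L_0=L_0,
\]
where the summands are spanned by infinite subsets of a $\tau$-stable basis whose dual system spans $V_*$. Let $P_+$ be the block upper triangular subgroup. Let $d_0,d_j,d_j'$ be the determinants of the diagonal blocks on $L_0,L_j,\tau L_j$. The conditions
\[
d_j^{\,j}=(d_j')^{j+1}\ \ (j\geq1),\qquad d_0=\prod_{j\geq1}d_j/d'_j
\]
define a parabolic subgroup $P\subset P_+$. Let $g_z$ multiply a fixed basis vector of $L_0$ by $z\in\C^\times$. All points $g_zP$ lie in one $X_n$. On $P_+\cap G^0$ the only relations among the determinants are $d_0\in\R$ and $d_j'=\bar d_j$, and there the first condition becomes $d_j^{2j+1}=1$. Hence $g_zP$ lies in the $G^0$-orbit of the base point if and only if $z$ is a real multiple of a root of unity of odd order. This set is not semialgebraic.
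\end{example}

\section{Open orbits}

In the rest of the paper $G$ is $\SL(\infty,\C)$, $\SO(\infty,\C)$ or $\Sp(\infty,\C)$, with Lie algebra $\g$, and $P$ is splitting. Any point of $X$ can serve as the base point $\F$.

\begin{lemma}\label{exists}
\textup{i)} If $X$ has finitely many $G^0$-orbits, then one of them is open.

\textup{ii)} If the orbit of $\F$ is open, then $\g\subset\p+\q$.
\end{lemma}

\begin{proof}
By translation, an orbit $G^0x$ is open if and only if it contains a neighbourhood of $x$ in $X_n$ for all large $n$.

i) Let $x_1,\dots,x_s$ represent the orbits. Write $i\leq j$ if $x_i$ lies in the closure of $G_m^0x_j$ in $X_m$ for all large $m$. This is a partial order, since $G_m^0$-orbits are locally closed. Let $i$ be maximal. By Theorem~\ref{main}, $x_i$ is not in the closure of $G^0x_j\cap X_n$ for any $j\neq i$ and any $n$. So $G^0x_i$ is open.

ii) By Theorem~\ref{main}, a neighbourhood of $\F$ in $X_n$ lies in a submanifold $G_m^0\F$ of some $X_m$. Comparing tangent spaces for all $n$, we get $\g=\g^0+(\g\cap\p)$, where $\g^0$ is the Lie algebra of $G^0$. Applying $1-\sigma$ gives $i\g^0\subset\p+\q$.
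\end{proof}

Suppose now that $G^0$ is neither $\SL(\infty,\R)$ nor $\SL(\infty,\Hq)$, so that $\omega$ is defined. Write $F^\perp$ for the $\omega$-orthogonal complement of $F$. If $\beta$ is present, then $F^\perp=\tau F^\circ$. A \emph{cut} of $\F$ is a space $F_a=\langle e\in E\mid\lambda(e)\in a\rangle$, where $a$ is an initial segment of $A$. Every cut satisfies $F^{\circ\circ}=F$. If $\beta$ is present, $F^\circ$ is again a cut.

\begin{definition}
The generalized flag $\F$ is \emph{strongly nondegenerate} if $F+F^\perp=V$ for every cut $F$, with one permitted exception: if $G^0=\SO(p,\infty)$, $0\leq p\leq\infty$, and $F=F^\circ$, then $F+F^\perp$ may be a hyperplane.
\end{definition}

\begin{proposition}\label{open}
The following conditions are equivalent.

\textup{i)} The $G^0$-orbit of $\F$ is open.

\textup{ii)} $\F$ is strongly nondegenerate.

\textup{iii)} For some admissible exhaustion, each $P_n$ contains a parabolic subgroup $Q_n$ of $G_n$ which is opposite to $\sigma(Q_n)$ and is the stabilizer of a flag in $V_n$ with at most $|A|+1$ steps.
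\end{proposition}

\begin{proof}
(iii)$\Rightarrow$(i). The orbit $G_n^0\F$ is open in $X_n$ for every $n$.

(i)$\Rightarrow$(ii). Let $F$ and $K$ be cuts, and put $U=F+K^\perp$, $W=F^\circ+(K^\perp)^\circ$. As $\p$ preserves $F$ and $\q$ preserves $K^\perp$, Lemma~\ref{exists} gives $\g\subset U\otimes V_*+V\otimes W$. Suppose that $U$ and $W$ are both proper. For any nonzero linear functionals $\xi$ on $V/U$ and $\eta$ on $V_*/W$, the functional $\xi\otimes\eta$ vanishes on $\g$. This is impossible for $\mathfrak{sl}(\infty,\C)$ and for $S^2V$. For $\Lambda^2V$ it means that $\xi$ and $\eta$ are proportional. Thus
\begin{equation}\label{hyper}
\text{if $U$ and $W$ are both proper, then $G=\SO(\infty,\C)$ and $U=W$ is a hyperplane.}
\end{equation}

Take $K=F$ and suppose $U\neq V$. Here $W$ is the image of $U$ under $v\mapsto\omega(\cdot,v)$, so \eqref{hyper} applies. It shows that $U=\tau U$ is a hyperplane, whence $\tau^2=1$. Replacing $F$ by $F^\circ$ does not change $U$, so we may assume $F\subset F^\circ$. Then $U=F^\circ+\tau F^\circ$. Applying \eqref{hyper} with $K=F^\circ$, we get $F+\tau F=U$ as well. Taking annihilators gives $F^\circ\cap\tau F^\circ=F\cap\tau F$. Therefore $F^\circ=F+(F^\circ\cap\tau F)=F$.

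(ii)$\Rightarrow$(iii). The spaces $V_\alpha=F_\alpha''\cap(F'_\alpha)^\perp$ are mutually orthogonal. Suppose that $V=F_b\oplus F_b^\perp$ for all initial segments $b$ contained in a given initial segment $a$. We claim that
\begin{equation}\label{sum}
F_a=\bigoplus_{\alpha\in a}V_\alpha.
\end{equation}
For $v\in F_a$, let $v(b)$ be its orthogonal projection to $F_b$. The vector $v(b)$ and the functional $\omega(\cdot,v-v(b))$ involve finitely many elements of $E$ and of the dual system. So $v(b)$ is a locally constant function on the compact subset of $2^A$ formed by the initial segments $b\subset a$. Hence it depends only on $b\cap S$ for a finite set $S\subset a$. Then $v$ is the sum of the jumps of this function at the labels $\alpha\in S$, and the jump at $\alpha$ lies in $V_\alpha$. This proves \eqref{sum}.

\case{Case of no exceptional cut}
Here $V=\bigoplus V_\alpha$, and $\tau V_\alpha=V_{-\alpha}$ if $\beta$ is present. Choose an admissible exhaustion with $V_n=\bigoplus(V_n\cap V_\alpha)$. Then $P_n$ is the stabilizer of the flag $\F\cap V_n$. Its members are nondegenerate, so we can take $Q_n=P_n$.

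\case{Case of an exceptional cut $F=F_a=F^\circ$}
Formula \eqref{sum} applies to $F'_\alpha$ for $\alpha\in a$, and $F''_\alpha=F'_\alpha\oplus V_\alpha$. So it holds for $F$ too. Choose an $\omega$-orthogonal basis of each $V_\alpha$, $\alpha\in a$, and give its elements the label $\alpha$. Let $D$ be the resulting basis of $F$. The radical of $\omega|_F$ is $F\cap\tau F=(F+\tau F)^\circ$, which has dimension at most one. So $D$ contains at most one null vector $r$. If $r$ exists, we take it real, and its label is the largest element of $a$.

Fix a real vector $v\notin F+\tau F$. For $\alpha\in a$, only finitely many elements of $D\cap F'_\alpha$ are not orthogonal to $v$, because $v\in F'_\alpha\oplus(F'_\alpha)^\perp$. Call a finite subset of $D$ \emph{saturated} if it contains all these elements whenever it contains an element with label $\alpha$. Exhaust $D$ by saturated sets $D_n$, containing $r$ if it exists, and put
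\[
V_n=\langle D_n,\ \tau D_n,\ v\rangle.
\]
The vectors $f$ and $\tau f$, for $f\in D_n\setminus\{r\}$, span a nondegenerate space. Let $v_n$ be the projection of $v$ to its orthogonal complement. The vector $v_n$ is real, and by saturation it is orthogonal to $F'_\alpha$ for every label $\alpha$ occurring in $D_n$.

If $r$ exists, then $\beta(r,v_n)\neq0$, so $V_n$ is nondegenerate. Otherwise $V_n$ is nondegenerate if and only if $\omega(v_n,v_n)\neq0$, and we can achieve this by enlarging $D_n$. Indeed, $(F+\tau F)^\circ=0$, so some $f\in D\setminus D_n$ is not orthogonal to $v$. Adding such an $f$ with least label keeps $D_n$ saturated and changes $\omega(v_n,v_n)$ by $-2|\omega(v,f)|^2/\omega(f,f)\neq0$. We thus obtain an admissible exhaustion.

Let $Q_n$ be the stabilizer in $G_n$ of the isotropic flag $\F\cap\langle D_n\setminus\{r\}\rangle$. Its members are $\omega$-nondegenerate, so $Q_n$ is opposite to $\sigma(Q_n)$. Together with their $\beta$-orthogonal complements they form a flag with at most $2|a|+1=|A|+1$ steps. The Lie algebra of $Q_n$ is spanned by elements $f\wedge w$, where $f\in D_n$ has some label $\alpha$, and $w$ is an element of $D_n$, or $v_n$, or $\tau f'$ for an $f'\in D_n$ with label $\succeq\alpha$. In each case $f\in F''_\alpha$ and $w\in(F'_\alpha)^\circ$, so $f\wedge w\in\p$. Hence $Q_n\subset P_n$.
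\end{proof}

\begin{example}
i) Let $R=\C[t,t^{-1}]$ with orthonormal basis $t^j$, and let $V=R\oplus R$, so that $G^0=\SU(0,\infty)$. The space $F=\{(u,(1-t)u)\mid u\in R\}$ has a splitting stabilizer. We have
\[
F^\perp=\{((t^{-1}-1)w,w)\mid w\in R\},\qquad V/(F+F^\perp)\cong R/(3-t-t^{-1})R\neq0.
\]
So the orbit of $F$ is not open. All orbits are closed by Corollary~\ref{manifold}, and $X$ is connected. Hence no orbit is open and there are infinitely many orbits, although every subspace of $V$ is nondegenerate. Thus the criteria of \cite[Propositions 4.1, 5.3]{IPW} do require alignment.

ii) The exceptional cut occurs. Let $R$ be the complexification of a Euclidean space with a countably infinite orthonormal basis. By the Gram--Schmidt process there is a real isometry $T$ of $R$ onto the hyperplane of vectors with coordinate sum zero. In $V=R\oplus R$ put $F=\{(u,iTu)\mid u\in R\}$. Then $F+\tau F$ is a hyperplane, and $F=F^\circ$ because no nonzero vector of $R$ is orthogonal to $TR$. Every vector of $V$ lies in a hyperbolic plane which meets $F$ in a line. Splitting off such planes one by one, we get a basis which shows that the stabilizer of $F$ is splitting. The $\SO(0,\infty)$-orbit of $F$ is open and closed, so the action is transitive.
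\end{example}

\section{Finitely many $G^0$-orbits}

Following \cite{IPW}, we say that $\F$ has \emph{finite type} if it is finite and each of its members has finite dimension or finite codimension. The aligned case of the next theorem for $G=\SL(\infty,\C)$ is \cite[Proposition 4.1]{IPW}.

\begin{theorem}\label{finite}
Let $G$ be $\SL(\infty,\C)$, $\SO(\infty,\C)$ or $\Sp(\infty,\C)$, let $G^0$ be any real form, and let $P$ be any splitting parabolic subgroup. There are finitely many $G^0$-orbits on $X=G/P$ if and only if one of the following holds:
\begin{itemize}
\item[\textup{a)}] $\F$ has finite type;
\item[\textup{b)}] $G^0$ has finite real rank $p$, some point of $X$ is strongly nondegenerate, and either $p=0$ or $\F$ is finite.
\end{itemize}
\end{theorem}

\begin{proof}
\textsc{Sufficiency.} In case (a), $\pi_n\in\p$ as soon as $V_n$ contains the finite-dimensional members of $\F$ and $V_{*n}$ contains the annihilators of the other members. Then $Q_n=P_n$ is the stabilizer of $\F\cap V_n$, and all steps of this flag except one have bounded dimension. In case (b), take the exhaustion and the groups $Q_n$ from Proposition~\ref{open}. It suffices to bound the number of $G_n^0$-orbits on $G_n/Q_n$ independently of $n$. In real rank $0$ this number is $1$. So we may assume that $A$ is finite.

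By Theorem~\ref{wolf}, a flag in $G_n/Q_n$ is fixed by a $\sigma$-stable maximal torus. Group together the weight lines of this torus which are interchanged by $\tau$ or paired by $\beta$ or $\omega$. This decomposes $V_n$ into admissible summands of dimension at most $4$, along which the flag splits. In case (a), let $V''$ be the sum of the summands which belong entirely to the unbounded step. In case (b), let $V''$ be the sum of the summands on which $\omega$ is positive definite. The sum $V'$ of the other summands has bounded dimension.

By Theorem~\ref{wolf}, there are boundedly many possibilities, up to isomorphism, for $V'$ with its structures and its labelled flag. Each of them determines the dimension of $V''$, its signature if $\omega$ is defined, and the type of its flag. These data determine $V''$ with its flag up to isomorphism: in case (a) the flag is trivial, and in case (b) the group of $V''$ is compact. So the flags in $G_n/Q_n$ fall into boundedly many $\wt G_n^0$-conjugacy classes. As in the proof of Theorem~\ref{main}(ii), each class contains at most two $G_n^0$-orbits.

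\case{Necessity}
Suppose that there are $s<\infty$ orbits. Let $V'=\pi V$ be admissible, and put $G'=G\cap(1+\pi\A\pi)$. Let $E'\subset E$ have $\dim V'$ elements and be stable under $e\mapsto e'$ if $\beta$ is present. There is $g\in G$ which conjugates the coordinate projector onto $\langle E'\rangle$ to $\pi$, and which maps $\F\cap\langle E'\rangle$ to any prescribed flag of the same type in $V'$ (self-dual if $\beta$ is present). The determinant of $g$ can be corrected on $\ker\pi$. The generalized flag $g\F$ splits along $\pi$, so Theorem~\ref{main}(ii), with $g\F$ as base point, gives the following bound:
\begin{equation}\label{bound}
\text{$G'\cap G^0$ has at most $2s$ orbits on any flag variety of $G'$ of the type of $\F\cap\langle E'\rangle$.}
\end{equation}
Fix $k>2s$.

\case{Case of infinite real rank}
Suppose that $\F$ is not of finite type. Then it has a cut $F$ of dimension and codimension at least $2k$, which we can take $\beta$-isotropic if $\beta$ is present. Choose $E'$ with $2k$ elements in $F$ and $2k$ outside. By \eqref{bound} there are at most $2s$ orbits on the corresponding grassmannian of $2k$-dimensional subspaces of $V'$.

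Take for $V'$ a direct sum of $k$ admissible spaces of dimension $4$, mutually orthogonal and of signature $(2,2)$ if $\omega$ is defined. For a subspace $L$, write $L^\sigma=\tau L$ in case (R), and let $L^\sigma$ be its orthogonal complement in the space under consideration in case (U). Each summand contains a plane $L=L^\sigma$, which is $\beta$-isotropic if $\beta$ is present. The connected grassmannian of planes of this kind through $L$ (all planes, or isotropic ones) has positive dimension, and $L\mapsto L^\sigma$ is antiholomorphic on it. So it contains a plane $L'$ which is not fixed. Using $L'$ in $j$ summands and $L$ in the others, $0\leq j\leq k$, we get subspaces $M\subset V'$ with $k+1$ different values of $\dim(M\cap M^\sigma)$. They lie in different orbits, a contradiction.

\case{Case of finite real rank $p$}
By Lemma~\ref{exists} and Proposition~\ref{open}, some point of $X$ is strongly nondegenerate. Suppose that $p>0$ and $\F$ is infinite. Choose $E'$ of large even size with pairwise distinct labels, so that \eqref{bound} concerns full flags. Take $V'$ to be the orthogonal sum of an indefinite admissible space and a large positive definite one. The first summand contains a vector $u\neq0$ which is null for $\omega$, and for $\beta$ if it is present. For each $j\leq k$, take a full flag whose member $M$ of dimension $j-1$ lies in the second summand and whose next member is $M\oplus\C u$. Its first $\omega$-degenerate member has dimension $j$. This gives $k>2s$ orbits, contradicting \eqref{bound}.
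\end{proof}

\end{document}
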